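\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\ptw}{\operatorname{ptw}}
\newcommand{\GG}{\mathcal{G}}

\title{The Obstructions to Planarization with Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We ask which graphs can be drawn so that their planarization, the planar graph with an extra vertex at each crossing, has low treewidth. Eppstein showed that planarizations of $K_{3,n}$ need treewidth $\Omega(n)$. We show that the optimum is exactly $\lceil n/4\rceil+2$ for all $n\ge4$. Our main result extends this example to a complete list of obstructions. A minor-closed family of multigraphs has planarizations of bounded treewidth if and only if, for some $t$, it omits the $t\times t$ grid, $K_{3,t}$, and the two graphs formed from $K_5$ and $K_{3,3}$ by repeating each edge $t$ times. The same characterization holds for branchwidth and clique-width.
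\end{abstract}

\section{Introduction}

Any drawing of a graph $G$ becomes a planar graph, a \emph{planarization} of $G$, when its crossings are promoted to vertices. We write $\ptw(G)$ for the least treewidth of a planarization of $G$. Answering a question of Jansen, Eppstein~\cite{Epp} proved that $\ptw(K_{3,n})=\Omega(n)$, although $K_{3,n}$ has treewidth three. He also proved that graphs of bounded treewidth and bounded degree have planarizations of bounded treewidth. These results leave open how much of the blame belongs to $K_{3,n}$. When degrees are unrestricted, what else can force a planarization to be wide?

The journal version of Eppstein's paper extends his lower bound to arrangements of curves with many crossing pairs. Hickingbotham, Illingworth, Mohar, and Wood~\cite{HIMW} later compared the treewidths of a graph, its planarization, and its crossing graph. For circular drawings whose crossing graphs have bounded treewidth, they found necessary conditions and showed that bounded treewidth and degree suffice. A related line of work bounds the number of crossings of graphs with an excluded minor~\cite{WT,DKMW}. Those bounds also depend on the degrees, whereas ours do not.

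\subsection{Definitions}

\begin{description}
\item[Graphs and drawings.] Graphs may have parallel edges, and contraction keeps them. Loops are discarded. We write $H^{(t)}$ for $H$ with every edge repeated $t$ times. In a drawing, any two edges may cross finitely many times. For a vertex set $C$, $N(C)$ is its set of neighbors outside $C$, and $N[C]=C\cup N(C)$.

\item[The family $\GG_t$.] For $t\ge3$, $\GG_t$ consists of the graphs of treewidth at most $t$ with no $K_{3,t}$, $K_5^{(t)}$, or $K_{3,3}^{(t)}$ minor. A quantity is \emph{bounded} if it is at most a function of $t$. After deleting any vertex set from a graph in $\GG_t$, fewer than $t$ components are adjacent to all of three given vertices.

\item[Fat edges.] An edge is \emph{fat} if its multiplicity is at least $t$. In every minor of a graph in $\GG_t$, the fat edges form a planar graph. Adding copies of a fat edge preserves membership in $\GG_t$. We therefore assume that fat edges have multiplicity larger than all of our constants, and that the bounded sets of edges that we delete contain no fat edge.

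\item[Cells and flattenings.] A \emph{cell} is a vertex set $C$ with $|N(C)|\le3$. A \emph{flattening} is a family of disjoint, pairwise nonadjacent cells such that identifying each cell to one vertex gives a planar graph, the \emph{quotient}. This is the planarity up to $3$-separations familiar from the two paths theorem~\cite{GM9}.

\item[Torsos.] The \emph{torso} of $G$ on a vertex set $U$ is the simple graph obtained from $G[U]$ by making the neighborhood of each component of $G-U$ into a clique.
\end{description}

\subsection{New results}

We first determine $\ptw(K_{3,n})$ exactly (Theorem~\ref{thm:exact}), and show that grids, $K_5^{(t)}$, and $K_{3,3}^{(t)}$ also need wide planarizations. The rest of the paper proves the converse: every graph that avoids a fixed graph of each of these four types as a minor has a planarization of bounded treewidth (Theorem~\ref{thm:main}). This characterizes the minor-closed families on which $\ptw$ is bounded (Corollary~\ref{cor:main}).

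The construction is recursive. At each level we delete a few edges, flatten what remains, and draw the deleted edges across the result (Section~\ref{sec:flat}). The danger is that edges deleted at many different levels must all go around the same vertex of high degree. We prevent this by ensuring that each subproblem is attached at no more than one vertex inherited from earlier levels (Sections~\ref{sec:pair} and~\ref{sec:draw}).

The width bound that we obtain grows very quickly with $t$. Also, our characterization concerns families rather than individual graphs. No excluded-minor characterization of individual graphs is possible, because $K_{3,n}$ is a minor of a graph of bounded degree and treewidth.

\section{Complete bipartite graphs, grids, and repeated edges}

\begin{theorem}\label{thm:exact}
For every $n\ge4$, $\ptw(K_{3,n})=\lceil n/4\rceil+2$.
\end{theorem}

\begin{proof}
Let the two sides be $\{a,b,c\}$ and $\{v_1,\dots,v_n\}$.

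For the upper bound we may assume $n=4k$. We use Zarankiewicz's straight-line drawing~\cite{Zar}. Put $2k$ of the $v_i$ on each half of the $x$-axis, put $a$ below $b$ on the positive $y$-axis, and put $c$ on the negative $y$-axis. Number the $v_i$ of one half outward from the origin. Write $(i,i)$ for $v_i$ and, for $i<j$, write $(i,j)$ for the crossing of $bv_i$ with $av_j$. These vertices form a triangular part of a square grid. The neighbors of $a$, $b$, and $c$ in it are the vertices $(1,j)$, $(i,2k)$, and $(i,i)$, respectively.

Form a central bag from $a,b,c$ and the $k$ vertices with $i+j=2k+1$. Sweep the vertices with $i+j\le2k+1$ by increasing $i+j$, breaking ties by decreasing $i$. At each step form a bag from $a$, $c$, the new vertex, and the latest previous vertex of each row $i\le k$. This path of bags can be attached to the central bag. The other side of the antidiagonal is symmetric. Joining the central bags of the two halves of the drawing gives a tree-decomposition of width $k+2$.

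For the lower bound, take a tree-decomposition of width $w$ of a planarization, with no bag contained in an adjacent bag. Put $h=\lceil n/2\rceil$. Let $Y_i$ consist of $v_i$ and the crossings on its three edges. Each vertex belongs to at most two of these sets. Among any three of them two intersect, for otherwise the planarization has a $K_{3,3}$ minor. Thus no three of the subtrees of bags meeting the sets $Y_i$ are pairwise disjoint. Packing and piercing numbers of subtrees are equal, so two nodes meet all $n$ subtrees, and one node meets at least $h$ of them.

Let $T_a,T_b,T_c$ be the subtrees of bags containing $a,b,c$. Each meets the subtree of every $Y_i$. If they also meet each other pairwise, then by the Helly property some bag contains $a,b,c$ and meets $h$ of the sets $Y_i$. Hence $w\ge\lceil h/2\rceil+2$, as required.

Otherwise, say that $T_a$ and $T_b$ are disjoint. Since $h+1\ge\lceil n/4\rceil+2$, it is enough to refute $w\le h$. If a tree edge separates two of $T_a,T_b,T_c$, the intersection of its two bags meets every $Y_i$. This intersection has at most $w$ vertices, so it has exactly $h$, none of them $a$, $b$, or $c$. Let $s$ be the node nearest to $T_c$ on the path between $T_a$ and $T_b$. Its bag $B$ contains such an intersection, and so contains at most one of $a,b,c$. The two or three subtrees that miss $s$ lie in different branches at $s$. Applying the same observation to the edges into these branches shows that $B\setminus\{a,b,c\}$ separates $a,b,c$ from each other. Therefore, for each $i$, $B$ contains $v_i$ or crossings on two of its edges. This gives $|B|\ge n>h+1$, a contradiction.
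\end{proof}

\begin{lemma}\label{lem:lower}
The $t\times t$ grid, $K_5^{(t)}$, and $K_{3,3}^{(t)}$ all have $\ptw=\Omega(t)$.
\end{lemma}

\begin{proof}
If a planarization of $G$ has treewidth $w$, then both $G$ and the crossing graph of the drawing (on vertex set $E(G)$) have treewidth at most $2w+1$~\cite{HIMW}. This settles the grid, and shows that at most $(2w+1)|E(G)|$ pairs of edges cross. In the other two graphs, choose one edge at random from each parallel class. Some chosen pair crosses, and each pair is chosen with probability at most $1/t^2$. Thus at least $t^2$ pairs cross, among at most $10t$ edges.
\end{proof}

\section{Flattening}\label{sec:flat}

In this section we show that a few edge deletions suffice to flatten a graph in $\GG_t$, with control over which sets become cells. We need three tools. A simple graph is \emph{almost $4$-connected} if it is $3$-connected and each separation of order three has at most one vertex strictly on one of its sides.

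\begin{lemma}[Ding, Oporowski, Thomas, and Vertigan~\cite{DOTV}]\label{lem:dotv}
For every $k$, every sufficiently large almost $4$-connected nonplanar graph has a $K_{4,k}$ minor or contains a subdivision of one of the following: a cycle of length $2k$ with its $k$ long diagonals (a M\"obius ladder), or a cycle of length $2k$ whose vertices are joined alternately to two adjacent hubs.
\end{lemma}

We call the cycle in either outcome the \emph{rim}. The next two lemmas are proved in the appendix.

\begin{lemma}\label{lem:shrink}
Let $G$ be almost $4$-connected and nonplanar, with treewidth at most~$t$. Suppose that each component of $G-M$ has at most $\beta$ neighbors. Then $G$ has an almost $4$-connected nonplanar minor in which the vertices of $M$ remain distinct, and deleting them leaves components of size at most a function of $t$ and~$\beta$.
\end{lemma}

Fix a set $W$ of \emph{roots}, disjoint nonempty subsets $W_1,\dots,W_r$ of $W$, and a root $z\notin W_1$. A \emph{realization} consists of disjoint connected sets $B_1,\dots,B_r$ with $B_i\cap W=W_i$. An edge is \emph{usable} if it joins $z$ to $B_1$ in some realization.

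\begin{lemma}\label{lem:thick}
In a graph of treewidth at most $t$, either some realization has at least $t$ edges between $z$ and $B_1$, or the number of usable edges is at most a function of $t$ and $|W|$.
\end{lemma}

The following lemma will be applied with two different meanings of ``small.''

\begin{lemma}\label{lem:flat}
For each $t$ there is a number $L$ with the following property. Let $G\in\GG_t$, and for every edge set $X$ let some cells of $G-X$ be called \emph{small}, so that:
\begin{description}
\item[(S1)] If $C$ is small in $G-X$ and $X\subseteq X'$, then each cell of $G-X'$ contained in $C$ is small in $G-X'$.
\item[(S2)] If $|X|\le L$ and $V(G)$ is partitioned into $A,W,B$, with $|W|\le3$ and no edge of $G-X$ between $A$ and $B$, then $A$ or $B$ is small in $G-X$.
\end{description}
Then for some $X$ of bounded size, $G-X$ has a flattening with small cells.
\end{lemma}

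\begin{proof}
Define the \emph{cost} of a vertex set $S$ to be the minimum of $|X|+|U|$ such that each vertex of $S\setminus U$ lies in a small cell of $G-X$ whose neighbors are in $U$. Cost is monotone, subadditive by (S1), and at most $|S|$.

\smallskip\noindent\emph{Step 1: it suffices to bound the cost of $V(G)$.}
Take $X$, $U$, and cells witnessing this cost. Suppose that two cells $C_1,C_2$ intersect or are adjacent. We have
\[
N(C_1\setminus N[C_2])\subseteq (N(C_1)\setminus C_2)\cup(N(C_2)\cap C_1),
\]
and symmetrically. The two right-hand sides have total size at most six. So we may replace $C_1$ by the cell $C_1\setminus N[C_2]$, or do the same with the indices exchanged, and still have a witness. Eventually the cells are disjoint and nonadjacent. Redefine $U$ as the set of vertices in no cell, a subset of the old $U$. Every component of $G-X-U$ is now a small cell.

At most $t|U|^3$ components have three neighbors. If one has fewer than $t$ edges to one of its neighbors, delete those edges. For each pair $u,v\in U$, consider the edges from $u$ to $v$ or to components with neighborhood $\{u,v\}$. If there are fewer than $t$, delete them. Otherwise they can be contracted to a fat edge $uv$. These fat edges and the contracted components with three neighbors form a planar graph. The other components can be placed beside its edges or vertices, so the components form a flattening.

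\smallskip\noindent\emph{Step 2: a separator $Z$.}
Let $p$ be a constant to be determined in Step~5, and put $q=tp^3+2$. We will choose a set $Z$ of at most $\zeta=2q(t+1)$ vertices such that each component of $G-Z$ has at most $2t+2$ neighbors.

For $W\subseteq Z$ with $|W|\le2t+2$, the \emph{piece} with roots $W$ consists of $W$, the components with neighborhood exactly $W$, their incident edges, and, if $|W|=2$, the edges within $W$. The pieces partition the edges. Apply Lemma~\ref{lem:thick} to each piece and each choice of $W_1,\dots,W_r,z$. Whenever its first outcome fails, put the usable edges into $X$. The size of $X$ has a bound depending only on $t$ and $\zeta$, and we take this bound as $L$. Write $G'=G-X$.

To choose $Z$, put $h=\zeta+L+p+3$, and assume for a contradiction that $V(G)$ has cost more than $q(2h+t+1)$. Take a rooted binary tree-decomposition of width at most $t$. Choose a lowest node such that the unused vertices in the bags of its subtree have cost more than $h$, and declare those vertices used. Their cost is at most $2h+t+1$, so this can be done $q$ times. Let $Z$ be the union of the bags of the chosen nodes and their lowest common ancestors. It has the two promised properties. Removing $Z$ from the $q$ sets of used vertices leaves $q$ disjoint \emph{parts}. Each is a union of components of $G-Z$ and has cost more than $L+p+3$.

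\smallskip\noindent\emph{Step 3: a nonplanar torso.}
Starting from $U=V(G)$, we shrink $U$ while keeping each component of $G'-U$ a small cell and keeping the torso of $G'$ on $U$ a minor of $G'$. Each vertex of the torso will belong to its own branch set. A separation of the torso extends to one of $G'$, because the neighbors of a deleted component form a clique. If its order is at most three, (S2) selects a small side.

If the torso has a minimum vertex cut of size at most two, delete the small side of a nontrivial separation at that cut. If it is $3$-connected and has a separation of order three with at least two vertices strictly on each side, again delete the small side. Either operation makes the cut a clique. The first clearly gives a minor. In the second, the deleted side together with the cut contains a cycle, since a forest with two vertices of degree at least three has at least four leaves. Three disjoint paths from this cycle to the cut give the required triangle. We end with a torso $G^*$ that is planar or almost $4$-connected.

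Suppose that it is planar. Continue deleting small sides of separating triangles until every triangle bounds a face. For each triple, merge the deleted components having that neighborhood into one cell. These cells and the remaining deleted components form a flattening. Each merged cell $C$ is small, since otherwise $V(G)\setminus N[C]$ is small and $V(G)$ has cost at most $L+3$. So in this case the conclusion of the lemma holds directly, and we may assume that $G^*$ is nonplanar.

\smallskip\noindent\emph{Step 4: marked vertices.}
\emph{Mark} a vertex of $G^*$ if it is in $Z$ or is adjacent to a component of $G'-U$ that meets $Z$. Let $M$ be the set of marked vertices. We claim that $|M|>p$.

Suppose not, and let $D$ be a component of $G'-M$ that is not a small cell. It avoids $Z$, since otherwise it would be a component of $G'-U$. So it meets at most one part. If $D$ had at most two neighbors, then $V(G)\setminus N[D]$ would be small, and another part would have cost at most $L+2$. Hence each such $D$ has at least three neighbors, and there are at most $tp^3$ of them. Some part avoids them all and has cost at most $L+p$, a contradiction.

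With $\beta=8(t+1)$, we also have the following property.
\begin{quote}
$(*)$ In any family of disjoint connected sets of $G'$ that each contain a marked vertex, at most $\beta$ sets meet a given piece.
\end{quote}
Indeed, let $W$ be the roots of the piece. At most $|W|$ of the sets meet $W$. Any other set meeting the piece lies inside it, so its marked vertex is adjacent to a component of $G'-U$ that meets $W$. There are at most $3|W|$ such vertices.

\smallskip\noindent\emph{Step 5: a long marked rim.}
An edge of $G^*$ with an unmarked end comes from a path of $G'$ with no inner vertex in $Z$. So each component of $G^*-M$ lies, with its neighbors, in one piece, and by $(*)$ it has at most $\beta$ neighbors. Apply Lemma~\ref{lem:shrink} and then Lemma~\ref{lem:dotv}. The $K_{4,k}$ outcome is excluded. In the other outcomes, every sufficiently long subpath of the rim contains a marked vertex.

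By contracting subpaths of the rim, we obtain a minor of $G'$ that is a M\"obius ladder, or a cycle with two adjacent hubs joined to all its vertices. Every rim branch set contains a marked vertex. We choose $p$ so that the rim is long enough, in terms of $t$ alone, for the next step.

\smallskip\noindent\emph{Step 6: a forbidden minor.}
In the case with hubs, we first arrange that some edge $e_0$ between the hub branch sets has an end in $Z$. If the given edge does not, take a spanning tree $T$ of the first hub, and let $R$ be the component of $T-Z$ containing an end of that edge. By $(*)$, $R$ is adjacent to at most $\beta$ rim sets. The forest $T-R$ has at most $2t+2$ components, each attached to $R$ by an edge with an end in $Z$. Take the one adjacent to the most rim sets as the new first hub, and add $R$ to the second hub. Merge the rim sets that lost their adjacency into neighboring rim sets. The rim is still long.

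In both cases, take a cycle of $G'$ through the rim sets in order. By $(*)$, it visits $Z$ within any $\beta+1$ consecutive rim sets. Choose six nearly equally spaced edges on it for the ladder, or three for the case with hubs, each with an end in $Z$. By $(*)$ we can arrange that these edges, and $e_0$ if present, lie in distinct pieces. They cut the cycle into arcs. Enlarge each arc by the rim sets along it that avoid the chosen pieces. At most $6\beta$ rim sets are lost. So opposite arcs of the ladder, or each arc and each hub, are joined by at least $t$ edges outside the chosen pieces.

It remains to thicken each chosen edge $e$. Within its piece, split spanning trees of the branch sets into components $B_i$. Each contains a root. Let $z\in Z$ be an end of $e$, and let $B_1$ contain the other end. The edge $e$ is usable and is not in $X$. So there is a realization with the same root sets that has $t$ edges from $z$ to $B_1$. Substituting these realizations in the chosen pieces gives a $K_{3,3}^{(t)}$ or $K_5^{(t)}$ minor of $G$, a contradiction.
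\end{proof}

\section{Separating two vertices}\label{sec:pair}

Throughout this section, $ab$ is a fixed fat edge. A cell is \emph{good} if it contains neither $a$ nor $b$ and is not adjacent to both. Our goal is a flattening with good cells.

A \emph{lobe} is a graph containing the edge $ab$ that is connected and nonempty once $a$ and $b$ are deleted. A \emph{meridian} is a connected set that avoids $a,b$ and is adjacent to both. An \emph{$s$-star} consists of $s$ disjoint meridians and a connected \emph{center}, which avoids the meridians and $a,b$ and is adjacent to every meridian. It is a star \emph{at} each vertex of its center. The \emph{rank} of a lobe is the largest $s$ such that there is an $s$-star at every vertex other than $a,b$.

An $s$-star gives a $K_{3,s}$ minor, so lobes in $\GG_t$ have rank less than $t$. Extending centers along shortest paths that avoid $a,b$ gives two further facts.
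\begin{description}
\item[(R1)] If $Q$ is a lobe of rank at least $s$, then any lobe containing $Q$ has, at each vertex other than $a,b$, an $s$-star with meridians in $Q$.
\item[(R2)] A lobe containing an $(s+1)$-star has rank at least $s$.
\end{description}

We use the tripod theorem of Robertson and Seymour~\cite{GM9}, in the following form. Suppose that every nonempty vertex set avoiding $a,b,c$ has at least three neighbors. Then the graph embeds in a disk with $a,b,c$ on the boundary, or it has a \emph{tripod}. A tripod consists of paths from $a,b,c$ to vertices $a',b',c'$ and two connected sets $X_1,X_2$, all five pairwise disjoint, such that each $X_i$ is adjacent to each of $a',b',c'$. The paths may have length zero.

\begin{lemma}\label{lem:rankone}
A lobe of rank at most one has a flattening with good cells.
\end{lemma}

\begin{proof}
Let $c$ be a vertex at which there is no $2$-star. We pass to smaller and smaller torsos by deleting, away from $a,b,c$, either
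\begin{itemize}
\item a connected set with at most two neighbors, or
\item a good cell that is the union of two disjoint connected sets, each adjacent to all three neighbors of the cell.
\end{itemize}
In the first case the set has a neighbor other than $a,b$, into which we can contract it. In the second we can contract the two sets into distinct neighbors other than $a,b$. Thus the torso remains a lobe with no $2$-star at $c$, and the components of deleted vertices are good cells.

Suppose that no reduction applies and the torso has a tripod. Choose one with $X_1\cup X_2$ maximal. A neighbor of $X_1\cup X_2$ off the three paths could be added to it. If $X_1$ had a neighbor on a path before its end, we could move the rest of that path into $X_2$, and symmetrically. So $N(X_1\cup X_2)=\{a',b',c'\}$. If $a'=a$ and $b'=b$, we have a $2$-star at $c$. Otherwise the second reduction applies. Both are impossible.

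Hence the torso embeds in a disk with $a,b,c$ on the boundary. Consider the outermost triangles among those that do not contain both $a$ and $b$. For each, form one cell from the vertices inside it, the deleted components adjacent to those vertices, and the deleted components whose neighborhood is the triangle. Each remaining deleted component can be placed beside an edge or vertex.
\end{proof}

We will twice need the following adjustment, which we call \emph{sliding}. Suppose that a vertex $y$ has neighborhood $\{a,b,z\}$, in a graph flattened with good cells. Then $y$ is in no cell. If $z$ is in a cell $C$, replace $C$ by $C\setminus\{z\}$. This is a good cell, with $z$ replacing $y$ as a possible neighbor. The quotient stays planar: put $z$ in the old position of $C$, and put the new cell beside its two edges that do not lead to $y$. Afterwards $y$ is adjacent to no cell.

\begin{lemma}\label{lem:pair}
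If $G\in\GG_t$ is a lobe, then for some $X$ of bounded size, $G-X$ has a flattening with good cells.
\end{lemma}

\begin{proof}
We use induction on the rank $s$. By Lemma~\ref{lem:rankone} we may assume $s\ge2$. Call a cell $C$ of $G-X$ small if it is good, or if it avoids $a,b$ and satisfies both of these conditions:
\begin{description}
\item[(a)] No $(s+1)$-star of $G-X$ has $s$ meridians inside $C$.
\item[(b)] Every lobe of rank at least $s$ in $G-X$ has a meridian disjoint from $N[C]$.
\end{description}
Property (S1) is immediate. In (S2), one side is good unless $a,b\in W$. Assume that $a,b\in W$, let $z$ be the third vertex of $W$ if there is one, and suppose that neither side is small.

The failure of (a) or (b) for $A$ gives a lobe $Q_A$ of rank at least $s$ in $G-X$. Either it lies in $A\cup\{a,b\}$, or it has an $s$-star at $z$ with meridians in $A$. (For (a), use (R2), and merge the last meridian into the center if it contains $z$.) Define $Q_B$ similarly. If the two lobes meet the same component of $G-X-\{a,b\}$, that component contains $z$. Using (R1), we then get two $s$-stars at $z$, one within $A\cup\{z\}$ and one within $B\cup\{z\}$. Otherwise, join the lobes by a shortest path in $G-\{a,b\}$, and take an $s$-star in each at the end of the path. Either way $G$ has a $2s$-star, so its rank is at least $2s-1>s$. This proves (S2).

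Lemma~\ref{lem:flat} gives a bounded set $X$ and a flattening with small cells. The graph $G-X$ has at most $|X|+1$ maximal lobes. We treat these separately, intersecting the cells with each, since flattenings of the lobes can be combined along $ab$. Each lobe has at most two cells that are not good, because three would give a $K_{3,3}$ minor in its quotient.

For such a cell $C$ with $N(C)=\{a,b,z\}$, a \emph{partner} is a component of $G-X-N[C]$ adjacent to all of $a,b,z$. A partner is \emph{strong} if it has at least $t$ edges to each. If $C$ has partners but no strong one, add fewer than $t^2$ edges to $X$ to destroy all its partners, and split into maximal lobes again. No cell regains a partner, and the number of cells adjacent to $a$, $b$, and a third vertex does not grow. So this happens boundedly many times.

Now consider a maximal lobe $Q$. If it has a cell $C$ that is not good and has no partner (including the case $N(C)=\{a,b\}$), then all meridians of $Q$ meet $N[C]$. By (b) its rank is less than $s$, and we apply induction to $Q$.

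Otherwise each cell $C$ of $Q$ that is not good has a strong partner. Form a lobe $Q_C\in\GG_t$ from $Q[N[C]]$ and this partner, contracted to a vertex $y$. An $s$-star at $y$ would have $z$ in its center and its meridians in $C$. With the partner as one more meridian, it would violate (a). So $Q_C$ has rank less than $s$. Apply induction to $Q_C$, followed by sliding. In the two planar quotients, both $y$ and the vertex representing $C$ have neighborhood $\{a,b,z\}$. Deleting these two vertices and gluing along $a,b,z$ gives a planar graph. This replaces $C$ by good cells.
\end{proof}

\section{Minor-closed families}\label{sec:draw}

We build drawings on top of triangulations of the sphere. These may have parallel edges, but each triangle has three distinct corners.

A \emph{pod} of $G$ is a pair $(C,W)$ of disjoint vertex sets with $C\ne\emptyset$ and $|W|\le3$. It \emph{contains} the vertices of $C$, and the vertices of $W$ are its \emph{wires}. The edges from $C$ to vertices outside $C\cup W$ are \emph{loose}. The \emph{child graph} $G_C$ is formed by identifying all vertices outside $C\cup W$ to one vertex $y$, and replacing the edges within $W\cup\{y\}$ by a fat edge from $y$ to each wire.

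A \emph{$c$-plan} of $G$ consists of a set of pods and a triangulation $P$ of treewidth at most $c$, with the following properties.
\begin{itemize}
\item No vertex is contained in two pods, and no wire is contained in a pod. Each pod has at most $c$ loose edges, none of them fat.
\item The vertices contained in no pod, and one vertex $x_C$ for each pod, are distinct vertices of $P$. There is an edge of $P$ from $x_C$ to each wire of its pod.
\item Each edge of $G$, unless it is inside a pod or joins a pod to one of its wires, is represented by an edge of $P$ or by a curve. The representation joins the corresponding vertices of $P$. One edge of $P$ may represent many edges, and fat edges must be represented by edges of $P$.
\item Curves avoid the vertices of $P$ except at their ends, and each edge of $P$ is crossed at most $c$ times.
\end{itemize}
In a plan of a child graph, the images of loose edges need not be treated as fat. A plan is \emph{bounded} if $c$ is bounded.

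If $G\in\GG_t$ and $X$ is bounded, a flattening of $G-X$ gives a bounded plan with pods $(C,N_{G-X}(C))$, as follows. If no component of a cell is adjacent to all its neighbors, replace the cell by its components. The quotient remains planar and is now a minor of $G$. A planar graph of treewidth $k$ on at least three vertices extends to a triangulation of treewidth $\max(3,k)$~\cite{BRV}. Take such a triangulation, adding vertices if there are fewer than three, and route each edge of $X$ along a path in the dual graph. The dual has no bridges, so we may leave any one prescribed edge uncrossed.

\subsection{Operations on plans}

\paragraph{Gluing.}
Suppose that we have a $c$-plan of $G$, and plans of the child graphs of some pods, each of which has a wire. Assume that the pods of the plan of $G_C$ lie in $C$ and do not have $y$ as a wire, and that each edge from $y$ to $W$ is crossed at most $c$ times. We may designate one wire of each glued pod as \emph{protected}.

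Cut the sphere of the child along the edges from $y$ to $W$. This gives a disk whose boundary alternates between wires and copies of $y$. Cut $P$ in the same way at $x_C$, and insert the disk into the hole. As $|W|\le3$, the boundaries match up to reflection. The result is again a triangulation.

At most $6c$ crossings of curves with the cut edges have been severed, and the two halves of at most $c$ loose edges must be joined. Make each reconnection by an arc inside the disk that follows its boundary without passing the protected wire. For a loose edge, the arc then crosses the boundary and goes around a copy of $x_C$ to meet the other half. This gives a plan of $G$ with two useful properties.
\begin{description}
\item[(G1)] An edge gains at most $20c$ crossings for each end that is a copy of some $x_C$ or~$y$. An edge coming from a child also gains at most $20c$ crossings for each end that is an unprotected wire. There are no other new crossings. Boundary edges are counted as edges of $P$.
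\item[(G2)] Take a tree-decomposition of $P$, and replace each glued $x_C$ by its copies and wires. Take a tree-decomposition of each child's triangulation with a bag containing $W\cup\{y\}$, and replace $y$ by its copies. Attaching that bag to one that contained $x_C$ gives a tree-decomposition of the new triangulation.
\end{description}
In particular, gluing bounded plans gives a bounded plan, however many pods are involved.

\begin{lemma}\label{lem:refine}
Let $(C,W)$ be a pod of a bounded plan, with $G_C\in\GG_t$ and distinct wires $a,b$. Then $G_C$ has a bounded plan whose pods lie in $C$, do not have $y$ as a wire, and do not have both $a$ and $b$ as wires.
\end{lemma}

\begin{proof}
Delete the loose edges and add a fat edge $ab$. We claim that the resulting graph is in $\GG_{4t}$. Its treewidth is at most $t+1$. Removing $ab$ splits at most one branch set of a $K_{3,4t}$ minor, and would leave a $K_{3,t}$ minor. Suppose that there is a $K_5^{(4t)}$ or $K_{3,3}^{(4t)}$ minor. Remove $y$ and $ab$ from its branch sets, contract the resulting components, and keep the edges of multiplicity at least $t$, including those at $y$. This gives a planar graph, as it is a minor of $G_C$. It stays planar when $ab$ is added, since $y$ has at most three neighbors. Each part of a branch set that was split contains a wire, so two branch sets give at most three pairs of parts. Thus each adjacency of the minor survives, a contradiction.

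Apply Lemma~\ref{lem:pair} to each maximal lobe, and slide at $y$ if $|W|=3$. The cells now lie in $C$ and are not adjacent to $y$. Turn each flattening into a plan with $ab$ uncrossed. Cut the spheres along $ab$ and join them side by side in a cyclic order. This increases neither the treewidth nor the number of crossings on an edge. Finally, route the loose edges along dual paths.
\end{proof}

To continue recursively we need the child graphs to stay in $\GG_t$. A pod $(C,W)$ is \emph{tied} to a connected set $D$, disjoint from $C\cup W$, if all its loose edges lead to $D$ and each wire has at least $t$ edges to $D$. Contracting $D$ then shows that $G_C\in\GG_t$.

\begin{lemma}\label{lem:tie}
Suppose that each pod $(C,W)$ of a bounded plan is assigned a nonempty connected set disjoint from $C\cup W$. We can modify or discard pods, without giving any pod a new wire, to obtain a bounded plan in which each pod is tied to a superset of its assigned set.
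\end{lemma}

\begin{proof}
Process the pods one at a time. For $(C,W)$, let $D$ be the component of $G-(C\cup W)$ containing its assigned set. Let $W'$ be the set of wires with at least $t$ edges to $D$. Replace the pod by $(C',W')$, where $C'=V(G)\setminus(D\cup W')$. This pod is tied to $D$. Replace each other pod $(C_1,W_1)$ by $(C_1\cap D,\,W_1\setminus C')$, discarding it if it becomes empty.

The only new loose edges join $D$ to a wire $w\in W\setminus W'$, and there are fewer than $t$ for each $w$. Extend their representations around $w$ and alongside $wx_C$. If such an edge joined another pod to its wire $w$, start from the edge $x_{C_1}w$. Erase the representations that are no longer needed. A vertex is absorbed in this way at most once, so each edge of $P$ gains $O(t)$ crossings in total.

Each pod gains fewer than $t$ loose edges for each wire that it loses. A previously tied pod remains tied: add its lost wires to the set to which it was tied.
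\end{proof}

\subsection{The recursive construction}

The next lemma provides one level of the recursion. The set $O$ will hold the vertices inherited from earlier levels. Keeping this set bounded, by dividing it among the subproblems, follows the tree-decomposition algorithm of Robertson and Seymour~\cite{GM13}.

\begin{lemma}\label{lem:layer}
For each $t$ there are $m$ and $c$ with the following property. If $G\in\GG_t$ and $O$ is a set of $m$ vertices, then $G$ has a $c$-plan in which every pod $(C,W)$ satisfies
\[
G_C\in\GG_t,\qquad |W\cap O|\le1,\qquad |O\setminus(C\cup W)|\ge5.
\]
\end{lemma}

\begin{proof}
An \emph{anchor} is a connected set containing at least five vertices of $O$. We first seek a bounded plan in which each pod has an anchor disjoint from $C\cup W$. Let $L$ be as in Lemma~\ref{lem:flat}.

Suppose that there are $L+4$ disjoint anchors. Call a cell $C$ of $G-X$ small if $N_{G-X}[C]$ is disjoint from some anchor of $G$. Property (S1) is clear. In (S2), some anchor avoids $W$ and spans no edge of $X$. It lies on one side, and the other side is small. Lemma~\ref{lem:flat} gives the plan.

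Otherwise, as packing and piercing numbers of subtrees are equal, a set $Z$ of at most $(L+3)(t+1)$ vertices meets all anchors. Each component of $G-Z$ has at most four vertices of $O$, and at most $t|Z|^3$ components have three or more neighbors. For large $m$, therefore, some $S\subseteq Z$ with $|S|\le2$ is the neighborhood of $2(t+5)$ components that meet $O$. Divide the components of $G-S$ between two pods with wires $S$, giving each pod $t+5$ of these components.

Both child graphs are in $\GG_t$. Each arises from a minor of $G$ by adding a vertex with at most one neighbor, or by replacing a fat edge with a path of two fat edges. So the lemma holds unless $S$ consists of two vertices $a,b$ of $O$. In that case apply Lemma~\ref{lem:refine} to both pods and glue. Each new pod has at most one of $a,b$ as a wire. A vertex of $\{a,b\}$ that is not a wire, together with five of the components on the opposite side, is an anchor for it.

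Now proceed in rounds. Apply Lemma~\ref{lem:tie}, and take the set to which each pod is tied as its new anchor. All child graphs are then in $\GG_t$. If no pod has two wires in $O$, stop. Otherwise apply Lemma~\ref{lem:refine} to each pod having two wires $a,b\in O$, and glue. For each resulting pod, add to the old anchor one of $a,b$ that is not its wire. The anchor stays connected, because the old pod was tied.

Thus a pod that still has two wires in $O$ after $j$ rounds has an anchor with at least $5+j$ vertices of $O$. The process ends within $m$ rounds, and the final plan is bounded.
\end{proof}

\begin{lemma}\label{lem:complete}
Every $G\in\GG_t$ has a bounded plan with no pods.
\end{lemma}

\begin{proof}
Take $m$ and $c\ge tm^2$ from Lemma~\ref{lem:layer}. By increasing $c$ we may assume that each pod has a wire: if it has none, give it a new isolated vertex as a wire, placed in a triangle at $x_C$.

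We prove by induction on $|V(G)|$ that, for each set $O$ of at most $m$ vertices, there is a plan with no pods such that:
\begin{description}
\item[(I1)] Each edge of the triangulation with $j$ ends outside $O$ is crossed at most $c+20cj$ times.
\item[(I2)] The triangulation has a tree-decomposition with $O$ contained in one bag, in which every bag $B$ satisfies $|B|+2|B\cap O|\le6(c+1)+3m$.
\end{description}
If $|V(G)|<m$, extend the planar graph of fat edges to a triangulation, and route the fewer than $tm^2$ other edges along dual paths.

Otherwise enlarge $O$ to size $m$, which only strengthens the claim, and apply Lemma~\ref{lem:layer}. Each child graph is smaller than $G$, and the set
\[
O_C=(O\cap C)\cup W\cup\{y\}
\]
has size at most $m$. Apply induction to $G_C$ and $O_C$. By (I1), the edges from $y$ to $W$ are crossed at most $c$ times. So we can glue, protecting the wire in $O$ if there is one.

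By (G1), an edge of a child gains crossings only at an end that belongs to $O_C$ but not to $O$. An edge of the parent gains crossings only at an end outside $O$. This proves (I1).

For (I2), use (G2) with the bags containing the sets $O_C$, and add $O$ to every bag of the parent. The parent's bags satisfy the bound. In a child's bag, $y$ was counted three times, and it is replaced by at most three vertices outside $O$. So the bound holds there too.
\end{proof}

\begin{theorem}\label{thm:main}
For every $t$ there is a number $w$ such that every graph with no $t\times t$ grid, $K_{3,t}$, $K_5^{(t)}$, or $K_{3,3}^{(t)}$ minor has a planarization of treewidth at most~$w$.
\end{theorem}

\begin{proof}
By the grid theorem~\cite{GM5}, the graph $G$ has bounded treewidth. After increasing $t$ we have $G\in\GG_t$. Take the plan of Lemma~\ref{lem:complete}, with triangulation $P$. A curve that crosses no edge can be replaced by an edge of $P$, so each triangle contains boundedly many segments of curves. Redraw them in general position so that any two cross at most once. Add a strand alongside each edge of $P$ for each edge of $G$ that it represents.

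Let $Q$ be the planarization of all these edges, strands, and curves. Discarding $P$ and shortcutting self-crossings of curves gives a drawing of $G$ whose planarization is a minor of $Q$. It remains to bound the treewidth of $Q$.

For each edge of $P$, assign all crossings on it and its strands to one of its ends. Assign each crossing inside a triangle to the same corner as a crossing at an end of one of its segments. Assign each vertex of $P$ to itself. Every vertex of $Q$ is at bounded distance from the vertex to which it is assigned, and adjacent vertices are assigned to equal or adjacent vertices of $P$. So a tree-decomposition of $P$ gives one of $Q$ in which each bag is covered by boundedly many balls of bounded radius.

Suppose that $Q$ has a $3r\times3r$ grid minor, and consider its central $r\times r$ subgrid. Two branch sets of the subgrid that are $d$ rows or columns apart are separated in the plane by $d-1$ disjoint cycles. Hence each bag meets boundedly many rows and columns of the subgrid. But the unions of one row and one column are connected and pairwise intersecting, so some bag meets all of them. That bag meets every row or every column. Therefore $r$ is bounded, and by the grid theorem so is the treewidth of~$Q$.
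\end{proof}

\begin{corollary}\label{cor:main}
A minor-closed family of multigraphs has planarizations of bounded treewidth if and only if, for some $t$, it contains none of the $t\times t$ grid, $K_{3,t}$, $K_5^{(t)}$, and $K_{3,3}^{(t)}$. The same holds for branchwidth and for clique-width.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:exact}, Lemma~\ref{lem:lower}, and Theorem~\ref{thm:main}. On planar graphs, each of the three width parameters is bounded by a function of either of the others~\cite{GM10,CR,GW}.
\end{proof}

None of the four types can be dropped, because the minors of the graphs of one type do not include all graphs of another. For families of simple graphs closed under both minors and subdivision, the corollary holds with each edge of $K_5^{(t)}$ and $K_{3,3}^{(t)}$ subdivided once. We do not know the obstructions for minor-closed families of simple graphs that are not closed under subdivision.

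\appendix
\section{Shrinking and stretching graphs of bounded treewidth}

Here we prove Lemmas~\ref{lem:shrink} and~\ref{lem:thick}. The use of long sequences of linked separations, and of tokens moving between the linking paths, comes from work on minors and linkages in graphs of bounded treewidth~\cite{KNTW,FKMPW}.

Two graphs with the same number of labeled vertices are \emph{$\rho$-equivalent} if they satisfy the same monadic second-order sentences of quantifier rank at most $\rho$, with quantification over vertices, edges, and sets of either. There are finitely many equivalence classes, and gluing along labeled vertices respects them~\cite{Cou}.

A \emph{slice} of a graph $G$ with roots is a decomposition into edge-disjoint subgraphs $A,S,B$ of the following form. The \emph{left boundary} $V(A)\cap V(S\cup B)$ and the \emph{right boundary} $V(A\cup S)\cap V(B)$ lie in $S$, contain all roots, and have the same size. They are ordered so that $S$ has disjoint paths, the \emph{rails}, joining corresponding vertices. Let $G_n$ be the result of replacing $S$ by $n$ copies glued in series. The graph $G_0$ is a minor of $G$, obtained by contracting the rails and deleting the rest of~$S$.

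\begin{lemma}\label{lem:slice}
Let $G$ have treewidth at most $t$ and at most $r$ roots. Let $F$ be a set of edges that is sufficiently large in terms of $t$, $r$, and $\rho$. Then $G$ has a slice such that $S$ contains an edge of $F$, and every $G_n$, $n\ge0$, is $\rho$-equivalent to $G$ with the roots labeled.
\end{lemma}

\begin{proof}
Take a rooted binary tree-decomposition with a separate leaf for each edge, and add the roots of $G$ to every bag. Walk down the tree, always toward the child with more edges of $F$. This gives an arbitrarily long sequence of nested separations of order at most $k=t+r+1$, with an edge of $F$ between any two.

Divide the sequence into many long blocks. Suppose that each block has a separation of order less than $k$ nested between its first and last members, inclusive. Select one from every second block, and repeat with $k-1$. This must stop, and when it does, Menger's theorem gives a long block of separations of equal order linked by disjoint paths. Order their vertices by these paths. Two of the separations have $\rho$-equivalent right sides. Let $S$ be the part between them. Then $S\cup B$ is equivalent to $B$, and the claim follows by induction on~$n$.
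\end{proof}

\begin{proof}[of Lemma~\ref{lem:shrink}]
Being simple, almost $4$-connected, and nonplanar is expressed by a sentence of some fixed rank $\rho$. For each component of $G-M$, consider the subgraph formed by its incident edges, rooted at its neighbors. While this subgraph has too many edges, apply Lemma~\ref{lem:slice} with $F$ its whole edge set, and remove the slice. This preserves the sentence for the whole graph and keeps the roots distinct.
\end{proof}

\begin{proof}[of Lemma~\ref{lem:thick}]
The first outcome is expressed by a sentence whose rank depends only on $t$ and $|W|$. If there are many usable edges, Lemma~\ref{lem:slice} gives a slice containing one of them, $zq$. It suffices to obtain the first outcome in some $G_n$. Fix a realization with $q\in B_1$, and give color $i$ to the vertices of $B_i$.

Let $\Omega$ be the intersection of the two boundaries. It contains $z$ and is shared by all copies of $S$. Put $S^-=S-\Omega$, and call the boundary vertices of $S^-$ its left and right \emph{ports}. Let $K$ be the union of the subgraphs of $S^-$ induced by the individual colors. Every path of $K$ has a single color.

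For a set $Y$ separating the left ports from the right ports in $K$, let $K_Y$ be the union of the vertex sets of the components of $K-Y$ that contain right ports. Call $Y$ a \emph{frontier} if there are
\begin{itemize}
\item $|Y|$ disjoint \emph{incoming} paths in $S^--K_Y$ from left ports to $Y$, and
\item $|Y|$ disjoint \emph{outgoing} paths in $K$ from $Y$ to right ports.
\end{itemize}
The outgoing paths lie in $Y\cup K_Y$, so the two families combine into a linkage $\Lambda$ across $S^-$. Give each path of $\Lambda$ the color of its vertex in $Y$. We claim that $Y$ and $\Lambda$ can be chosen with the following property.
\begin{quote}
$(\dagger)$ Some path of $S$ from $q$, possibly of length zero, ends at a vertex of $\Omega$ of color $1$ or on a path of $\Lambda$ of color $1$, and otherwise avoids $\Omega$ and $\Lambda$.
\end{quote}

By Menger's theorem, a minimum separator $Y$ is a frontier, with $\Lambda\subseteq K$. This choice satisfies $(\dagger)$ if $q\in\Omega$. It also does so if the component of $K$ containing $q$ has no port, because that component is then adjacent to $\Omega\cap B_1$. By symmetry, assume that the component has a right port. If $q\notin K_Y$, a path in $K$ from $q$ to that port meets $\Lambda$, and again $(\dagger)$ holds.

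Otherwise, choose a frontier $Y$ with $q\in K_Y$ and with $K_Y$ minimal. Put $U=Y\cup K_Y$, and let $R$ be the set of right ports in $K$. The rails contain $|R|$ disjoint paths from left ports to $U$. By the augmenting form of Menger's theorem, applied to the incoming paths, there are $|R|$ such paths that meet $U$ only at their ends and whose set of ends $Y'$ includes $Y$. Let $Y_1$ be a minimum separator between $Y'$ and $R$ in $K[U]$, taking $Y_1=R$ if $Y'=Y$.

The set $Y_1$ separates the left ports from the right ports in $K$. Also, $K_{Y_1}\subseteq U\setminus Y'$, and $K_{Y_1}$ is a proper subset of $K_Y$. Extend $|Y_1|$ disjoint paths from $Y'$ to $R$ in $K[U]$ backward along the paths to $Y'$. The resulting linkage shows that $Y_1$ is a frontier, and each of its paths meets $U$ only in vertices of its own color. By minimality, $q\notin K_{Y_1}$. So a path in $K[U]$ from $q$ to $R$ meets the linkage, and first does so on a path of color $1$. This proves $(\dagger)$.

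Fix $Y$ and $\Lambda$ satisfying $(\dagger)$. Regard a linkage through consecutive copies of $S^-$ as moving tokens from one set of rails to another. Say that $\Lambda$ moves tokens from the set $I$ to the set $J$. These sets have equally many rails in each component of $S^-$. Call two rails adjacent if some path joins them while avoiding the other rails. One copy of $S^-$ lets us move a token to an adjacent empty rail, and the rails of a component are connected by such adjacencies. So some sequence $\sigma$ of these moves takes the set $J$ to the set $I$. Performing $\sigma$ and then $\Lambda$ permutes the tokens on $J$, and some positive power of this permutation is the identity. Omitting its last $\Lambda$ gives a linkage $\Lambda^{-1}$ that exactly undoes the movement of $\Lambda$.

We now assemble a realization in $G_n$. Keep the old one in $A$, $B$, and $\Omega$. In the first copy of $S$, use $K-K_Y$ and the outgoing paths. In the last copy, use the incoming paths and $K[Y\cup K_Y]$. Retain the edges within each color that have an end in $\Omega$. Between these copies, perform $\Lambda^{-1}$ followed by $\Lambda$ a total of $t$ times, and then $\Lambda^{-1}$ once more. The effect is to stretch each vertex of $Y$ into a path, so the color classes remain disjoint and connected, with the same roots. In each of the $t$ copies that use $\Lambda$, add the path from $(\dagger)$ to color~$1$. This gives $t$ distinct edges from $z$ to the first set of the realization.
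\end{proof}

\end{document}
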